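\documentclass[reprint,amsmath,amssymb,pra]{revtex4-2}
\usepackage{bm}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Fully passive quantum key distribution with a parametric down-conversion source at the secret-key capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fully passive source removes the modulators of a quantum key distribution (QKD) transmitter, and with them their side channels. The existing fully passive protocol with a parametric down-conversion source draws key only from single pairs, and yields at most $4\eta/27$ bits per pump pulse at transmittance $\eta$. We propose a protocol with the same type of source in which emissions of any number of pairs generate key. It uses fixed linear optics and photon counting, without a modulator, local oscillator or quantum memory, and we prove its finite-key security against coherent attacks. With ideal detectors on a pure-loss channel, its rate approaches the energy-constrained secret-key capacity at every pump strength. For a strong pump this is $-2\log_2(1-\eta)$ bits per two-polarization pulse, which no repeaterless protocol can exceed. At high loss it is $19$ times the bound above and $7.8$ times the rate of actively modulated decoy-state BB84. With $65\%$ efficient photon-number-resolving detectors, dark counts, a $2\%$ error rate and ideal reconciliation, the asymptotic rate at 100 km exceeds $0.31\eta$, against $0.23\eta$ for active decoy-state BB84 at $1.5\%$ error.
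\end{abstract}

\maketitle

\section{Introduction}

Quantum key distribution (QKD) lets two distant users establish a key whose secrecy follows from quantum mechanics \cite{bb84}. The guarantee holds only when the devices behave as modeled. Modulators are a weak point, because an eavesdropper can read their settings with injected light \cite{trojan}.

Passive sources avoid this problem by letting measurements select the emitted state. Wang \emph{et al.} combined passive encoding and passive decoy states in a fully passive laser source \cite{wang}. A recent side-channel-resistant source needs no post-selection and admits the usual decoy-state analysis \cite{tamaki}. The benchmark for these designs is active decoy-state BB84 \cite{decoy}, whose ideal rate is $\eta/e$ bits per pulse at transmittance $\eta$. Passive continuous-variable schemes \cite{qi} use a local oscillator and emulate coherent-state protocols, which reach half of the secret-key capacity at high loss \cite{plob}.

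Parametric down-conversion (PDC) offers another route. Detection of the heralding beam provides decoy states \cite{mauerer,adachi}, and Ying \emph{et al.} used it for the encoding as well \cite{ying}. Their key comes from single pairs. The recent proof for entanglement-based QKD with biased passive measurements likewise keeps only events with one photon on each side \cite{kawakami}, and the standard analysis treats additional pairs as a source of errors \cite{ma}. Durkin, Simon and Bouwmeester proposed to encode key in multi-pair states \cite{durkin}. They studied up to two pairs under a particular attack, and the advantage vanished beyond $35\%$ loss. Photon-number correlations of bright beams have also been proposed for key distribution, with an analysis of restricted attacks \cite{funk}.

These rates are well below what the channel permits. A pure-loss mode with mean input photon number $\lambda$ has secret-key capacity \cite{pir26,falco}
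\begin{equation}
C(\eta,\lambda)=g(\lambda)-g\big((1-\eta)\lambda\big), \label{cap}
\end{equation}
where $g(u)=(u+1)\log(u+1)-u\log u$ and $\log$ has base 2. As $\lambda\to\infty$ this becomes $-\log(1-\eta)$ \cite{plob}. PDC light is known to achieve Eq.~(\ref{cap}) by entanglement distillation, and its infinite-energy limit by homodyne detection \cite{rci,pir09,plob}.

In this paper we show that a fully passive photon-counting protocol achieves Eq.~(\ref{cap}). To our knowledge, no earlier protocol based on direct detection does so, whether passive or active. The protocol has three main features. First, the raw key is the list of photon numbers that Bob detects, and it is reconciled in reverse \cite{gg}. A photon that Eve splits off is then one that Bob did not detect, and it reveals his result only in part. Second, security is certified by weak taps that interfere neighboring modes, with a number of interferometers that does not grow with the block length. Third, the security proof covers coherent attacks and finite keys, and assumes nothing about the emitted state.

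Section II gives the system model: the source, the channel, the key generation rate and the decoy state analysis. Section III proves that the capacity is reached and evaluates the rate for imperfect devices. Section IV concludes.

\section{System model}

\subsection{The multi-pair fully passive source}\label{source}

A train of mutually coherent pulses pumps a type-II PDC crystal. Each pulse produces two two-mode squeezed vacua, one for each polarization, with $2\lambda$ pairs on average in total \cite{ying}. We group $L$ pulses into a block of $d=2L$ modes, and give each heralding mode $a_i$ the label of its signal partner $b_i$. With $x=\lambda/(1+\lambda)$, the state of a block is
\begin{equation}
\ket{\psi}=(1-x)^{d/2}\sum_{\bm k\in\mathbb N^d}x^{|\bm k|/2}\ket{\bm k}_A\ket{\bm k}_B , \label{state}
\end{equation}
where $|\bm k|=\sum_ik_i$. It contains $n$ pairs with probability
\begin{equation}
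P(n)=D_nx^n(1-x)^d,\qquad D_n=\binom{n+d-1}{d-1}.
\end{equation}
The case $L=1$ is the source of Ref.~\cite{ying} and needs no coherence between pulses.

Alice measures the heralding beam and Bob the signal beam, with stations of the same design. A fixed beam splitter sends a fraction $1-t$ to the \emph{key arm}, where a polarizing beam splitter and two detectors count the photons in each mode. The rest enters the \emph{test arm}. For every edge $\{i,j\}$ of a connected graph $G$ on the $d$ modes, this arm has four outputs that detect $\ket i+e^{\mathrm i\theta}\ket j$, with $\theta=0,\pi/2,\pi,3\pi/2$.

One test arm serves for all $L$. Diagonal and circular analyzers link the two polarizations of each pulse. Two interferometers with a delay of one period, phases $0$ and $\pi/2$, and polarization-resolved outputs link successive pulses, as in Franson interferometry \cite{franson} and the monitoring line of coherent one-way QKD \cite{cow}. Output slots in which two blocks overlap are ignored. This is simply a loss, so the recorded measurement is a product over blocks.

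A station is thus described by a single-photon POVM. It consists of operators $F_o$ for its $J$ recorded outputs per block, and a no-count element $F_\varnothing$. The key outputs and the no-count element are
\begin{equation}
F_i=\tau\ket i\bra i,\qquad F_\varnothing=\sum_i\delta_i\ket i\bra i,\quad 0\le\delta_i\le1-\tau .
\end{equation}
Alice's detectors have efficiency $\eta_A$, so $\tau_A=\eta_A(1-t)$. Bob's detector efficiency is assigned to the channel, so $\tau_B=1-t$. We require $\tau_A>1/2$.

The stations are trusted, calibrated and memoryless. Each output has independent Poissonian dark counts of known mean $\nu$. The detectors resolve photon number. Appendix~\ref{appB} replaces them by arrays of threshold detectors and allows additional unresolved modes.

\subsection{The channel model}

Security will hold for any channel. The model below determines only the rate when Eve does not interfere.

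Let $\bm k$ and $\bm l$ be the photon numbers entering Alice's and Bob's stations. We call the subspace with $|\bm k|=n$ and $|\bm l|=m$ the sector $(n,m)$. All measurement operators are block diagonal in the sectors, so no common optical phase is needed. Write $P(n,m)$ for the probability of a sector and $\rho_{nm}$ for its normalized state. For pure loss with overall transmittance $\eta$,
\begin{equation}
P(n,m)=P(n)\binom nm\eta^m(1-\eta)^{n-m},
\end{equation}
and the environment holds $\bm e=\bm k-\bm l$ photons.

Our counterpart of the phase error is the observable
\begin{equation}
W=\sum_{\{i,j\}\in G}K_{ij}^\dagger K_{ij},\qquad K_{ij}=a_j^\dagger b_i-a_i^\dagger b_j .
\end{equation}
With $E^A_{ij}=a_i^\dagger a_j$ and $E^B_{ij}=b_i^\dagger b_j$, it reads
\begin{equation}
W=\sum_{(i,j)}\big[(E^A_{jj}+1)E^B_{ii}-E^A_{ij}E^B_{ij}\big], \label{W}
\end{equation}
where each edge is taken in both orders. It conserves $n$, $m$ and $\bm k-\bm l$. For $d=2$ it is, up to a constant in each sector and a fixed polarization rotation, the squared total spin used to detect entanglement in Ref.~\cite{simon}. The next lemma shows that loss leaves $W$ at zero, and that tests on any connected graph identify the support of the lossy state.

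\begin{lemma}\label{kernel}
For $m\le n$, the kernel of $W$ in the sector $(n,m)$ has the orthonormal basis
\begin{equation}
\ket{\phi_{\bm e,m}}\propto\Big(\sum_ia_i^\dagger b_i^\dagger\Big)^m\ket{\bm e}_A\ket{\bm 0}_B,\quad|\bm e|=n-m .
\end{equation}
Let $\Pi_{nm}$ project onto it. For pure loss, $\rho_{nm}=\Pi_{nm}/D_{n-m}$, and for $\bm e=\bm k-\bm l\ge0$,
\begin{equation}
\bra{\bm k,\bm l}\Pi_{nm}\ket{\bm k,\bm l}=\Pr(\bm l\,|\,\bm e,m). \label{diag}
\end{equation}
\end{lemma}

\begin{proof}
Write a vector in the sector as $f(\bm a^\dagger,\bm b^\dagger)\ket{\rm vac}$, where the polynomial $f(\bm u,\bm v)$ is homogeneous of degrees $n$ and $m$. It lies in the kernel exactly when $u_j\partial_{v_i}f=u_i\partial_{v_j}f$ on all edges.

Fix $\bm u$ with no zero entry. Since $G$ is connected, $\nabla_{\bm v}f$ is parallel to $\bm u$. Hence $f=c(\bm u)(\bm u\cdot\bm v)^m$. Taking $\bm v$ along the first two axes shows that $cu_1^m$ and $cu_2^m$ are polynomials. As $u_1$ and $u_2$ are coprime, $c$ is a homogeneous polynomial of degree $n-m$. Conversely, every such $f$ solves the equations. The monomials $c=\bm u^{\bm e}$ give the stated vectors, which are orthogonal because they have different values of $\bm k-\bm l$.

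The state (\ref{state}) is proportional to $\exp(\sqrt x\sum_ia_i^\dagger b_i^\dagger)\ket{\rm vac}$. After loss, finding $\bm e$ photons in the environment leaves a state proportional to $\exp(\sqrt{x\eta}\sum_ia_i^\dagger b_i^\dagger)\ket{\bm e}\ket{\bm0}$. Its component with $m$ photons at Bob is along $\phi_{\bm e,m}$, which proves Eq.~(\ref{diag}). The probability of $(\bm e,m)$ is
\begin{equation*}
(1-x)^dx^n\eta^m(1-\eta)^{n-m}\sum_{|\bm l|=m}\prod_i\binom{e_i+l_i}{l_i}.
\end{equation*}
The sum equals $\binom{n+d-1}{m}$ for every $\bm e$ with $|\bm e|=n-m$, so the mixture is uniform.
\end{proof}

\subsection{Key generation rate}

Fix cutoffs $N\ge N_B\ge1$, and let $\mathcal S$ be the set of sectors with $1\le m\le N_B$ and $m\le n\le N$. The cutoffs only select the sectors that are credited with secrecy, and do not restrict Eve. Choose numbers $\beta_{nm}\ge0$. On each sector in $\mathcal S$ define an operator $X$ and a Fock-diagonal operator $Y$ by
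\begin{equation}
X=\beta_{nm}W,\qquad Y(\bm k,\bm l)=-\log\bra{\bm k,\bm l}2^{-X}\ket{\bm k,\bm l}. \label{XY}
\end{equation}
Both are zero outside $\mathcal S$. The difference $Y-X$ is a tangent to the relative-entropy expression for Eve's uncertainty, of the kind used in Ref.~\cite{winick}.

Alice may herald a block by requiring at least one count in her key arm. For $n$ photons this succeeds with probability $\kappa_n=1-e^{-d\nu}(1-\tau_A)^n$. If she does not use this option, every block counts as heralded and $\kappa_n=1$.

Consider the event that a block is heralded, that all of Bob's photons enter his key arm, and that he has no dark count. For every state in the sector $(n,m)$ its probability is
\begin{equation}
\gamma_{nm}=\kappa_n(1-t)^me^{-J\nu}.
\end{equation}
Let $\bar X$ and $\bar Y$ be $X$ and $Y$ multiplied by $\gamma_{nm}$ in each sector. Section~\ref{decoysec} constructs bounded real functions $f_X$ and $f_Y$ of the counts in one block such that, for every state $\rho$,
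\begin{equation}
\E_\rho f_X=\Tr\rho\bar X,\qquad\E_\rho f_Y=\Tr\rho\bar Y. \label{scores}
\end{equation}

The protocol has a threshold $T$ and a message length $\Lambda$, both fixed in advance. It runs as follows over an authenticated public channel.
\begin{enumerate}
\item The users record their counts for $M$ blocks.
\item Each block is then chosen as a sample with probability $p$, and the counts of the samples are published. Let $\hat X$ and $\hat Y$ be $(1-p)/p$ times the sums of $f_X$ and $f_Y$ over the samples. The users abort unless $\hat Y-\hat X\ge T$.
\item For every other block, Alice announces whether it is heralded. Bob announces his total count if it lies between $1$ and $N_B$ and his test arm is silent, and announces a failure otherwise. A block that passes on both sides is kept. Its raw key symbol is Bob's vector of key-arm counts.
\item Bob sends a syndrome and a two-universal verification hash of $\lceil\log(1/\epsilon)\rceil$ bits, together $\Lambda$ bits. Alice decodes his string and aborts if the hashes differ. Both apply two-universal hashing to obtain $\ell$ bits.
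\end{enumerate}
All random choices are made in classical post-processing. No optical setting changes during the run.

\begin{theorem}\label{security}
Let $C_0$ be an upper bound on $\|X\|$, $\|Y\|$, $|f_X|/p$ and $|f_Y|/p$, and put $\Delta=2C_0\sqrt{M\ln(1/\epsilon)}$. If
\begin{equation}
\ell\le T-2\Delta-\Lambda-2\log(1/\epsilon), \label{length}
\end{equation}
the protocol is $\epsilon$-correct and $5\epsilon$-secret, for every joint state of Eve and the light entering the two stations.
\end{theorem}

The proof is in Appendix~\ref{appA}. To obtain a rate, suppose that the undisturbed blocks are independent with state $\rho$, and set $T$ slightly below $M(1-p)\Tr\rho(\bar Y-\bar X)$. Step 2 then passes with probability tending to one. By the Slepian--Wolf theorem \cite{ct}, the syndrome needs asymptotically $H_{\rm EC}$ bits per kept block. Here $H_{\rm EC}$ is the entropy of Bob's symbol given his announcement and Alice's key-arm counts $\bm c$.

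Let $Q$ be the probability of passing step 3. Taking $M\to\infty$ and then $p\to0$, every rate per pump pulse below
\begin{equation}
R=\frac1L\Big[\sum_{\mathcal S}\gamma_{nm}P(n,m)\Tr\rho_{nm}(Y-X)-QH_{\rm EC}\Big] \label{rate}
\end{equation}
is achievable. The distribution of the key-arm data is continuous in $t$, and Bob's alphabet is finite, so $R$ is continuous in $t$. We therefore evaluate it in the limit $t\to0$.

\subsection{Decoy state analysis}\label{decoysec}

It remains to construct $f_X$ and $f_Y$. Inefficient detectors do not reveal the sector of a given block. As in passive decoy methods \cite{mauerer,ying}, different count patterns weight the sectors differently. We invert this dependence exactly, by extending the inverse Bernoulli transformation \cite{kiss} to the test outputs. Let $\Pi_{\bm k}$ project onto photon numbers $\bm k$ at one station, and let $\bm1_j$ be the $j$th unit vector.

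\begin{lemma}\label{estimate}
Let $\tau>1/2$. For every $\bm k$ and every edge $\{i,j\}$, each of $\Pi_{\bm k}$ and $E_{ij}\Pi_{\bm k+\bm1_j}$ has a bounded estimator, computed from the counts of the station, that is unbiased on all states.
\end{lemma}

\begin{proof}
Photon counting after linear optics applies the single-photon POVM to each photon and forgets their order. Let $c_o$ be the count at output $o$, and take complex numbers with $|z_o|\le1$. The function
\begin{equation}
\prod_oe^{\nu(1-z_o)}z_o^{c_o} \label{gen}
\end{equation}
has modulus at most $e^{2J\nu}$. Its exponential factors cancel the generating function of the dark counts. On $n$ photons its mean is therefore the expectation of $(F_\varnothing+\sum_oz_oF_o)^{\otimes n}$.

The four test outputs of the edge admit coefficients $\mu_o$ with $\sum_o\mu_oF_o=\ket i\bra j$, because
\begin{equation*}
\sum_\theta e^{\mathrm i\theta}(\ket i+e^{\mathrm i\theta}\ket j)(\bra i+e^{-\mathrm i\theta}\bra j)=4\ket i\bra j .
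\end{equation*}
Put $z_o=\zeta\mu_o$ on these outputs, $z_o=0$ on the other test outputs, and $z_h=(v_h-\delta_h)/\tau$ on key output $h$. The operator becomes
\begin{equation}
\Big(\sum_hv_h\ket h\bra h+\zeta\ket i\bra j\Big)^{\otimes n}.
\end{equation}
Over all $n$, its coefficient of $\bm v^{\bm k}\zeta^0$ is $\Pi_{\bm k}$, and its coefficient of $\bm v^{\bm k}\zeta^1$ is $E_{ij}\Pi_{\bm k+\bm1_j}$.

The estimators are the same coefficients of Eq.~(\ref{gen}). Write them as Cauchy integrals over $|v_h|=2\tau-1$ and $|\zeta|=1/\max_o|\mu_o|$. On these circles all $|z_o|\le1$. Hence the estimators are bounded uniformly in the counts, and the integrals commute with the expectation.
\end{proof}

By Eqs.~(\ref{W}) and (\ref{XY}), $\bar X$ and $\bar Y$ are finite linear combinations of products of one such operator for Alice and one for Bob. The real parts of the same combinations of estimators are $f_X$ and $f_Y$.

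\section{Performance evaluation}

We first consider a pure-loss channel without dark counts. All results in this section are derived from Eq.~(\ref{rate}), and no simulation is used.

\begin{theorem}\label{capacity}
Let $0<\eta<1$, $\nu=0$ and $\eta_A=1$. The protocol achieves, with security against coherent attacks, every rate per pump pulse below
\begin{equation}
R_L=\frac1L\sum_{n,m}P(n,m)\log\frac{D_n}{D_{n-m}} . \label{RL}
\end{equation}
For all $L\ge1$ and $\lambda>0$,
\begin{align}
R_L&\ge-\Big(2-\frac1L\Big)\log\Big(1-\frac{\eta\lambda}{1+\lambda}\Big), \label{b1}\\
R_L&\ge2C(\eta,\lambda)-\frac{g(2L\lambda)}{L}. \label{b2}
\end{align}
In particular, $R_L$ tends to the capacity $2C(\eta,\lambda)$ of a two-polarization pulse as $L\to\infty$.
\end{theorem}

\begin{proof}
Take $\kappa_n=1$. By Lemma~\ref{kernel}, $\Tr\rho_{nm}X=0$. As $\beta_{nm}\to\infty$, $2^{-X}$ tends to $\Pi_{nm}$. By Eq.~(\ref{diag}), $\Tr\rho_{nm}Y$ then tends to the Shannon entropy $H(\bm l|\bm e)$ within the sector. Alice knows $\bm k$, so the same sector contributes $H(\bm l|\bm k)$ to the cost of error correction. Since $\bm k=\bm l+\bm e$, we have $H(\bm l,\bm e)=H(\bm l,\bm k)$, and
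\begin{equation*}
H(\bm l|\bm e)-H(\bm l|\bm k)=H(\bm k)-H(\bm e)=\log\frac{D_n}{D_{n-m}} .
\end{equation*}
The last step uses that $\bm k$ and $\bm e$ are each uniform within the sector. Letting $N\to\infty$ and then $N_B\to\infty$ gives Eq.~(\ref{RL}) by monotone convergence.

Next, put $j=n-m$ and sum over $m$ first:
\begin{equation*}
\E\frac{D_{n-m}}{D_n}=(1-x)^d\sum_j\frac{D_j[x(1-\eta)]^j}{(1-x\eta)^{j+1}}=(1-x\eta)^{d-1}.
\end{equation*}
Jensen's inequality gives Eq.~(\ref{b1}).

Without conditioning on the sector, $\bm k$ has independent geometric entries of mean $\lambda$, and $\bm e$ has independent geometric entries of mean $(1-\eta)\lambda$. Thus $\E\log D_n=dg(\lambda)-H(n)$, and similarly for $n-m$. This gives
\begin{equation*}
R_L=2C(\eta,\lambda)-[H(n)-H(n-m)]/L .
\end{equation*}
Both entropies lie between $0$ and $g(2L\lambda)$, because the geometric law maximizes entropy at a given mean. Equation (\ref{b2}) and the limit follow.
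\end{proof}

Short blocks already help. For $L=1$, which needs no interferometer, Eq.~(\ref{b1}) exceeds the rate $\eta$ of BB84 with a perfect single-photon source once $\lambda\ge2.3$. By comparison, the formula of Ref.~\cite{ying} gives at most $\frac12P(1)\eta\le4\eta/27$ per pump pulse, since $2\lambda/(1+\lambda)^3\le8/27$. Table~\ref{slopes} collects the high-loss rates.

\begin{table}[b]
\caption{Key per pump pulse divided by $\eta$, for ideal devices at high loss and optimal brightness. The rows for this work are lower bounds from Eq.~(\ref{b1}). The other rows after the first are from Ref.~\cite{plob}.}\label{slopes}
\begin{ruledtabular}
\begin{tabular}{lr}
Fully passive PDC protocol of Ref.~\cite{ying} & $<0.15$\\
Active decoy-state BB84, no sifting loss & $0.37$\\
BB84 with perfect single photons & $1$\\
Gaussian coherent states, both polarizations & $1.44$\\
This work, $L=1$ & $1.44$\\
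This work, $L=2$ & $2.16$\\
This work, $L\to\infty$ & $2/\ln2\approx2.89$\\
Secret-key capacity & $2/\ln2\approx2.89$
\end{tabular}
\end{ruledtabular}
\end{table}

Much of this rate survives inefficient heralding.

\begin{theorem}\label{ineff}
Let $0<\eta<1$, $\nu=0$ and $1/2<\eta_A\le1$. For sufficiently large $\lambda$, the protocol achieves any given rate below
\begin{equation}
-\Big(2-\frac1L\Big)\log(1-\eta)-\log\Big[1+\frac{\eta(1-\eta_A)}{\eta_A(1-\eta)}\Big]. \label{b3}
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{appC}. At high loss, Eq.~(\ref{b3}) is approximately $(3-1/L-1/\eta_A)\eta/\ln2$. For $\eta_A=0.65$ this is $1.39\eta$ at $L=2$ and tends to $2.11\eta$ for long blocks.

We now include noise, with the parameters of Ref.~\cite{ying}: detector efficiency $0.65$ on both sides, $\nu=10^{-6}$, fiber loss $0.2$ dB/km, and misalignment $e_d=0.015$. We model misalignment by a Haar-random unitary on the $d$ modes, applied with probability $w$. Every polarization or time-bin qubit then has error rate $w/2$.

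Take $N_B=1$ and let $G$ be complete. For $L=2$ this requires two more interferometers, with a half-wave plate in one arm. In the sector $(n,1)$,
\begin{equation*}
W=(n+d-1)(1-\Pi_{n1}).
\end{equation*}
Indeed, on the vectors $\ket{\bm e+\bm1_i}\ket{\bm1_i}$ its matrix is $(n+d-1)\delta_{ij}-\sqrt{(e_i+1)(e_j+1)}$, and it equals $n+d-1$ on the remaining Fock vectors. The noisy state is
\begin{equation}
\rho_{n1}=(1-w)\frac{\Pi_{n1}}{D_{n-1}}+\frac{w}{dD_n}.
\end{equation}
We can therefore choose $\beta_{n1}$ so that $2^{-X}\propto\rho_{n1}$. Then $s_n=\Tr\rho_{n1}(Y-X)$ is the entropy of the Fock diagonal of $\rho_{n1}$ minus its von Neumann entropy:
\begin{align}
s_n={}&\log\frac{n+d-1}{n}+F(n,0)\nonumber\\
&-h(\varepsilon_n)-\varepsilon_n\log\frac{(d-1)(n+d)}{n}. \label{sn}
\end{align}
Here $h$ is the binary entropy and $\varepsilon_n=w-wn/[d(n+d-1)]$. With $\varphi(u)=-u\log u$, we have defined
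\begin{equation*}
F(c,\alpha)=\frac{d}{D_c}\sum_{j=0}^c\binom{c-j+d-2}{d-2}\varphi\Big(\frac{(1-w)(j+\alpha)}{c+d\alpha}+\frac wd\Big).
\end{equation*}

One photon arrives with probability $Q_1=d\lambda\eta/(1+\lambda\eta)^{d+1}$. Put $x'=(1-\eta)x$. Given this event, and before the noise acts, the weight of $\bm k$ together with arrival in mode $i$ is proportional to $k_ix'^{|\bm k|}$. After Alice's loss, the weight of $(\bm c,i)$ is proportional to $(c_i+\alpha)y^{|\bm c|}$, where $\alpha=(1-\eta_A)x'$ and $y=\eta_Ax'/(1-\alpha)$. Hence $n$ and $c=|\bm c|$ have the distributions
\begin{align*}
p_n&=\binom{n+d-1}{d}x'^{\,n-1}(1-x')^{d+1},\\
q_c&=D_cy^c(1-y)^d\,\frac{(c+d\alpha)(1-x')}{d(1-\alpha)x'} .
\end{align*}
With noise, Alice's posterior for Bob's mode is $(1-w)(c_i+\alpha)/(c+d\alpha)+w/d$. Its mean entropy at fixed $c$ is $F(c,\alpha)$. For $\kappa_n=1$, $\nu=0$ and $N\to\infty$, Eq.~(\ref{rate}) becomes
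\begin{equation}
R=\frac{Q_1}{L}\Big[\sum_np_ns_n-\sum_cq_cF(c,\alpha)\Big]. \label{noisy}
\end{equation}

\begin{table}[t]
\caption{Rounded terms of Eq.~(\ref{noisy}) for $L=2$, $x'=1/3$, $\eta_A=0.65$ and $w=0.04$.}\label{terms}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$n$&$p_n$&$s_n$&$c$&$q_c$&$F(c,\alpha)$\\ \hline
1&0.1317&1.865&0&0.0857&2\\
2&0.2195&1.766&1&0.2643&1.236\\
3&0.2195&1.700&2&0.2725&1.266\\
4&0.1707&1.653&3&0.1879&1.318\\
5&0.1138&1.617&4&0.1039&1.360\\
6&0.0683&1.590&5&0.0499&1.393\\
7&0.0379&1.567&6&0.0217&1.419\\
$\ge8$&0.0386&$\ge1$&$\ge7$&0.0140&$\le2$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{terms} lists the terms for $L=2$ and $x'=1/3$. We use $w=0.04$, an error rate of $2\%$ instead of $1.5\%$, to allow for the added interferometers.

The bound on $s_n$ in the last row is obtained as follows. At $w=0$, the first two terms of Eq.~(\ref{sn}) equal $-\E\log[k_i/(n+3)]$, where $i$ is Bob's mode. Since $\E k_i=(2n+3)/5$, they are at least $\log(5/2)>1.32$. Noise only increases $F$, and the last two terms subtract less than $0.28$ for $n\ge8$. The first sum in Eq.~(\ref{noisy}) is thus above $1.678$, and the second is below $1.361$.

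At 100 km, $\eta=0.0065$ and $\lambda=1/(2-3\eta)$, so $e^{-J\nu}Q_1/2>0.993\eta$ with $J=28$. Kept blocks with a dark count in either key arm have relative weight at most $2\nu/\eta+4\nu<3.2\times10^{-4}$. Entropy is at most the cross entropy with the posterior above, so each such block costs at most $\log(d/w)<6.65$ bits. Therefore
\begin{equation}
R>0.993\,(1.678-1.361-0.003)\,\eta>0.31\eta .
\end{equation}
A code that extracts only $95\%$ of the mutual information still leaves $R>0.27\eta$.

At the same distance, the protocol of Ref.~\cite{ying} is limited to about $\frac12\cdot\frac8{27}\eta_A\eta<0.1\eta$. Active decoy-state BB84 with infinitely many decoys, no sifting loss and ideal reconciliation gives \cite{decoy}
\begin{equation*}
R\approx\eta\max_\mu\mu\big\{e^{-\mu}[1-h(e_d)]-h(e_d)\big\}\approx0.23\eta .
\end{equation*}

Finally, we check the range. Take $L=N=1$, $w=2e_d$ and $\lambda=10^{-3}$, with heralding, at 250 km, where $\eta=6.5\times10^{-6}$. We measure probabilities in units of $2\lambda\eta e^{-J\nu}$. Among kept blocks, single pairs contribute between $0.648$ and $0.65$, multiple pairs at most $0.003$, and Bob's dark counts at most $(2\nu/\eta)(\eta_A+\nu/\lambda)<0.2004$. Counting every multi-pair event as an error, we get $Q\le0.854$ and an error weight of at most $0.113$. Fano's inequality then gives
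\begin{equation*}
QH_{\rm EC}\le0.854\,h(0.113/0.854)<0.482 .
\end{equation*}
Since $s_1>0.921$, the first term of Eq.~(\ref{rate}) exceeds $0.596$. The rate at 250 km is positive even with a $20\%$ longer syndrome, whereas Ref.~\cite{ying} reports a range of 241 km. This modest gain comes from the calibrated dark counts and the third basis, and not from multiple pairs.

\section{Conclusion}

We have shown that a PDC source, fixed linear optics and photon counting suffice to approach the secret-key capacity of the pure-loss channel, at every pump strength and with security against coherent attacks. On this channel, removing all modulators therefore costs nothing in asymptotic rate. With the detector efficiency and dark count rate of Ref.~\cite{ying}, photon-number resolution and blocks of two pulses, the protocol gives more than three times the key of that work at 100 km, and also exceeds active decoy-state BB84.

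The capacity is reached as a limit of long blocks, weak taps and ideal detectors. The constant $C_0$ grows along this limit, and we have not optimized the finite-size correction. The proof also relies on calibrated stations. Sharper finite-size bounds, tolerance to calibration errors, and efficient reconciliation of count vectors are the next steps toward an implementation.

\appendix

\section{Security against coherent attacks}\label{appA}

We prove Theorem~\ref{security}. Correctness follows from the verification hash. Secrecy is the trace distance, weighted by the probability of not aborting, between the actual state of Bob's key and Eve and a state in which the key is uniform and independent of Eve.

\emph{Postponing the key measurement.} In each non-sample block we may first measure $(n,m)$, because all measurement operators are block diagonal. Call the block \emph{good} if its sector lies in $\mathcal S$ and the event defining $\gamma_{nm}$ occurs. The POVM element of that event is $\gamma_{nm}$ times the identity on the sector. We can thus decide whether a block is good without disturbing its state within the sector, and postpone the rest of its measurement. In a good block, Bob's postponed measurement is the Fock measurement of $\bm l$.

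Measure all other blocks completely. Let $\omega$ record their outcomes, the choice of samples, and the positions and sectors of the good blocks. It determines $\hat X$, $\hat Y$ and all announcements of steps 2 and 3. Give Eve $\omega$ and a purification of the good blocks. Their joint state is described by vectors $\psi_\omega$ with $\sum_\omega\|\psi_\omega\|^2=1$.

\emph{Two statistical bounds.} Let $X_{\rm tot}$ and $Y_{\rm tot}$ be the sums of $X$ and $Y$ over the good blocks. For each $\omega$, let $P_X$ be the spectral projector on $X_{\rm tot}\le\hat X+\Delta$, and $P_Y$ the one on $Y_{\rm tot}\ge\hat Y-\Delta$.

Suppose that $X$ were measured in every good block. Assign to each block a number $\xi$, equal to the measured eigenvalue if it is good, to $-(1-p)f_X/p$ if it is a sample, and to zero otherwise. Then $|\xi|\le C_0$. By Eq.~(\ref{scores}), $\xi$ has mean zero in every state of the block.

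These measurements act on different blocks and can be made in sequence. Conditioning on earlier outcomes only changes the state of the next block, so the $\xi$ are martingale differences. Azuma's inequality \cite{azuma} bounds the probability that their sum exceeds $\Delta$ by $\exp[-\Delta^2/(2MC_0^2)]=\epsilon^2$. The same argument, with the opposite sign, applies separately to $Y$. Hence
\begin{equation*}
\sum_\omega\|(1-P_X)\psi_\omega\|^2\le\epsilon^2,\quad\sum_\omega\|(1-P_Y)\psi_\omega\|^2\le\epsilon^2 .
\end{equation*}
Put $\psi'_\omega=P_YP_X\psi_\omega$. From $1-P_YP_X=(1-P_Y)+P_Y(1-P_X)$ we get
\begin{equation}
\Big(\sum_\omega\|\psi_\omega-\psi'_\omega\|^2\Big)^{1/2}\le2\epsilon . \label{close}
\end{equation}
The two states are therefore within trace distance $2\epsilon$.

\emph{Eve's guessing probability.} Let $z$ be Bob's string on the good blocks, with projectors $\Pi_z$. By Naimark's theorem, we may describe Eve's guess for each $\omega$ by orthogonal projectors $G_z$. She succeeds on the projector $\Gamma=\sum_z\Pi_z\otimes G_z$, which commutes with $P_Y$. Orthogonality of the $G_z$ gives
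\begin{equation}
\Gamma\,2^{-X_{\rm tot}}\,\Gamma\le\sum_z\Pi_z2^{-X_{\rm tot}}\Pi_z=2^{-Y_{\rm tot}} . \label{pinch}
\end{equation}
The equality holds because $2^{-X}$ conserves $\bm k-\bm l$, so fixing $\bm l$ leaves only its Fock diagonal. Since $P_X\le2^{\hat X+\Delta}2^{-X_{\rm tot}}$,
\begin{align*}
\|\Gamma P_YP_X\|^2&=\|P_Y\Gamma P_X\Gamma P_Y\|\\
&\le2^{\hat X+\Delta}\|P_Y2^{-Y_{\rm tot}}P_Y\|\le2^{\hat X-\hat Y+2\Delta}.
\end{align*}
In the state $\psi'$, the probability that step 2 passes and Eve guesses $z$ is thus at most $2^{-T+2\Delta}$.

\emph{Privacy amplification.} Given $\omega$, guessing the raw key is the same as guessing $z$. The $\Lambda$ public bits multiply the guessing probability by at most $2^\Lambda$. Restricting the subnormalized state to successful verification cannot increase it.

The leftover hash lemma \cite{renner,berta} states that two-universal hashing of a subnormalized state to $\ell$ bits leaves a trace distance of at most $\frac12\sqrt{2^\ell p_{\rm guess}}$ from an ideal key, also for infinite-dimensional side information. By Eq.~(\ref{length}) this is at most $\epsilon/2$ for $\psi'$. Returning to $\psi$ changes the real and the ideal output by at most $2\epsilon$ each, by Eq.~(\ref{close}). The total is below $5\epsilon$. \hfill$\square$

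\section{The case of threshold detectors and unresolved modes}\label{appB}

\emph{Threshold detectors.} Replace each detector by a balanced splitter feeding $r\ge N_B$ threshold detectors, and let $\nu$ be the dark count mean of the whole array. Each count receives an independent uniform label in $\{1,\dots,r\}$. The click numbers equal the counts unless two counts at one output share a label.

Let $c'$ be the total number of clicks in a block at both stations, and assign the labels one at a time. The first collision occurs at step $j+1$ with probability at most $(j/r)\Pr(c'\ge j)$. For every input state, a collision therefore has probability at most $\E[c'(c'+1)]/(2r)$.

Require of a good block also that Bob's $m$ photons have distinct labels. This multiplies $\gamma_{nm}$ by the state-independent factor $\prod_{j<m}(1-j/r)$. Let $B$ bound the resulting $|f_X|$ and $|f_Y|$. Evaluate both functions on the click numbers, add $Bc'(c'+1)/r$ to $f_X$, and subtract it from $f_Y$.

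The new functions are bounded, since $c'\le2Jr$. They satisfy $\E_\rho f_X\ge\Tr\rho\bar X$ and $\E_\rho f_Y\le\Tr\rho\bar Y$ for all $\rho$. Azuma's inequality also holds for supermartingales, so Theorem~\ref{security} remains valid with these functions.

For $\nu=0$, the bound $B$ can be chosen independently of $r$, and the photon number of the source has a finite second moment. All changes to Eq.~(\ref{rate}) then vanish as $r\to\infty$. Theorems~\ref{capacity} and \ref{ineff} thus hold with sufficiently large arrays of threshold detectors.

\emph{Unresolved modes.} Suppose that the photons carry a further degree of freedom to which the stations are insensitive. Both measurements in a sector then act on $(\mathbb C^d)^{\otimes(n+m)}$, where the state need not be symmetric. Define $W$ by Eq.~(\ref{W}), with $E_{ij}$ the sum of $\ket i\bra j$ over the photons. Keep the same function $Y(\bm k,\bm l)$, and take $\|X\|$ on this larger space. Lemma~\ref{estimate} holds as written.

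In the product basis, $W$ has nonpositive off-diagonal entries, so $2^{-X}$ has nonnegative entries. Consider its block with fixed $(\bm k,\bm l)$. Permutations of each user's photons preserve this block and act transitively on its basis, so all its row sums are equal. Its norm is this row sum, which is also its expectation in the uniform superposition. That superposition is the Fock state $\ket{\bm k,\bm l}$, so the norm is $2^{-Y(\bm k,\bm l)}$. The equality in Eq.~(\ref{pinch}) becomes ``$\le$'', and the rest of the proof is unchanged.

\section{The case of inefficient heralding}\label{appC}

We prove Theorem~\ref{ineff}, again with $\kappa_n=1$. Only the cost of error correction differs from Theorem~\ref{capacity}. Alice now knows $\bm c$, where $c_i$ is binomial with parameters $k_i$ and $\eta_A$. Given $\bm k$, the vectors $\bm c$ and $\bm l$ are independent, and $m$ is a function of $\bm l$. The extra cost per block is therefore
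\begin{equation*}
I(\bm k;\bm l\,|\,\bm c,m)\le I(\bm k;\bm l\,|\,\bm c)=2L\,[H(l|c)-H(l|k)],
\end{equation*}
where $k$, $l$ and $c$ refer to one mode.

Given $c$, the number $j=k-c$ has weight proportional to $\binom{c+j}{j}[(1-\eta_A)x]^j$. Since $x<1$, this negative binomial law gives
\begin{equation*}
\E(k|c)\le\frac{c+1}{\eta_A},\qquad\operatorname{Var}(k|c)\le\frac{(c+1)(1-\eta_A)}{\eta_A^2}.
\end{equation*}
Hence $\operatorname{Var}(l|c)\le V(c+1)/\eta_A$, where $V=\eta(1-\eta)+\eta^2(1-\eta_A)/\eta_A$.

An integer variable of variance $\sigma^2$ has entropy at most $\frac12\log[2\pi e(\sigma^2+1/12)]$ \cite{ct}. Apply this bound for each $c$, and then Jensen's inequality with $\E(c|k)=\eta_Ak$. We obtain $H(l|c)-H(l|k)\le\E\,u(k)$, where
\begin{equation*}
u(k)=\frac12\log\Big[2\pi e\Big(Vk+\frac V{\eta_A}+\frac1{12}\Big)\Big]-H[\mathrm{Bin}(k,\eta)].
\end{equation*}
The binomial entropy is $\frac12\log[2\pi ek\eta(1-\eta)]+o(1)$ as $k\to\infty$ \cite{js}. So $u$ is bounded and tends to $\frac12\log\{V/[\eta(1-\eta)]\}$.

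As $\lambda\to\infty$, $k$ tends to infinity in probability, and $\E\,u(k)$ has the same limit. The extra cost per pulse is thus asymptotically at most $\log\{V/[\eta(1-\eta)]\}$. Subtracting this from the limit of Eq.~(\ref{b1}) gives Eq.~(\ref{b3}). \hfill$\square$

\end{document}
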